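\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Dislocation Eigenvalues from the Phase at the Band Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A layer of foreign material inserted into a one-dimensional periodic medium creates eigenvalues in the spectral gaps. Bronski and Rapti proved that every high gap receives exactly one, unless a Diophantine problem involving the period and the mean of the defect is solvable. In that case exceptional gaps may receive zero, one or two. We give a short proof. The number of eigenvalues in a gap equals $\lceil\delta_2\rceil-\lfloor\delta_1\rfloor$, where $\pi\delta_1$ and $\pi\delta_2$ are the phases gained across the layer by the solutions at the lower and upper edges. The theorem follows from this formula and the Riemann--Lebesgue lemma. The potentials need only be locally integrable.
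\end{abstract}

\section{Introduction}

Impurities in crystals and defects in photonic structures can trap waves at energies where the perfect medium transmits none. These trapped states are eigenvalues in the gaps of a periodic operator, and a basic problem is to count them; see for instance \cite{DH,FK}.

For a periodic potential on the line plus a perturbation $W$ with $(1+|x|)W\in L^1$, the answer goes back to Rofe-Beketov \cite{RB}, Zheludev \cite{Z} and Firsova \cite{Fi}. Gesztesy and Simon \cite{GS} give a short proof. Each gap holds finitely many eigenvalues, a high gap holds at most two, and a high open gap holds exactly one if $\int W\ne0$.

Bronski and Rapti \cite{BR} studied a defect that also pushes the two halves of the medium apart:
\begin{equation}\label{eq:main}
-u''+q(x)u=Eu,\qquad
q(x)=\begin{cases}
q_{per}(x), & x\le 0,\\
q_{def}(x), & 0<x<1,\\
q_{per}(x-1), & x\ge 1,
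\end{cases}
\end{equation}
where $q_{per}$ has period $a>0$. Put
\begin{equation}\label{eq:y}
\Delta q=\int_0^1q_{def}\,dx-\frac1a\int_0^aq_{per}\,dx,
\qquad y=\frac{a\,\Delta q}{2\pi^2}.
\end{equation}
Their main theorem \cite[Theorem 2]{BR} says that high gaps hold exactly one eigenvalue unless $y$ is a limit of numbers $m(n-am)$ with integers $m,n\to\infty$. Their proof uses an Evans function and two homotopy arguments in the width of the defect to bound the count by the band structure of the periodized defect. It then compares the two band structures through Dirichlet eigenvalue asymptotics and the decay of gap lengths.

We prove the theorem with a single Pr\"ufer angle. The mismatch between the solutions decaying at $-\infty$ and at $+\infty$ is an increasing function of the energy, so its values at the two ends of a gap determine the count. One estimate for the angle, applied to a period cell and to the defect, then gives these values at high energy. There is no homotopy, and the spectrum of the periodized defect plays no part.

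The tools are classical, and our contribution is to show that they suffice. The angle is due to Pr\"ufer \cite{P}. The opposite rotation of the two Floquet eigenvectors is already in \cite[Corollary 1]{BR}, and a half-turn argument like that of our Lemma~\ref{lem:turn} is used there in the variable $x$. Our derivation of the rotation is the one given by Dohnal, Plum and Reichel \cite[Section 3.1]{DPR}, who match monotone Floquet data at an interface between even potentials. Related counts for interfaces and dislocations are in Korotyaev \cite{K}, Gontier \cite{Go} and Felbacq \cite{Fe}. Counting eigenvalues in a gap by differences of Pr\"ufer angles is the principle of renormalized oscillation theory \cite{GST}. Bronski and Rapti also treat defect modes in \cite{BR2}; we have not consulted that paper, and our comparisons are with \cite{BR}.

Section 2 recalls textbook Floquet theory, the only spectral theory we quote, and proves three lemmas. Section 3 gives the exact count (Theorem~\ref{thm:count}) and deduces the theorem of Bronski and Rapti (Theorem~\ref{thm:main}).

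\section{Preliminaries}

\subsection{Definitions and equations}

We assume that $q_{per}\in L^1_{loc}(\RM)$ and $q_{def}\in L^1(0,1)$ are real. This includes the piecewise $C^1$ potentials of \cite{BR}. The \emph{data} of a solution at $x$ is the vector $(u(x),u'(x))$. Let $M(E)$ be the matrix that carries data from $0$ to $a$ for the potential $q_{per}$, and $N(E)$ the matrix that carries data from $0$ to $1$ for $q_{def}$. Both are analytic in $E$ and have determinant one.

We use the following standard facts (see \cite[Chapters 1--3]{E}, and \cite{BES,W} for integrable coefficients).
\begin{itemize}
\item[(F1)] The roots of $(\tr M(E))^2=4$, with multiplicity, form a sequence $E_0<E_1\le E_2<E_3\le E_4<\cdots$ tending to infinity. For $E$ in the $n$th gap $\G_n=(E_{2n-1},E_{2n})$, $n\ge1$, the matrix $M(E)$ has real eigenvalues $\lambda_\pm$ with $|\lambda_-|<1<|\lambda_+|$.
\item[(F2)] At each endpoint of a nonempty gap $\G_n$, the matrix $M(E)$ has exactly one eigendirection. The corresponding periodic or antiperiodic solution has exactly $n$ zeros in $[0,a)$.
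\end{itemize}
As in \cite{BR}, gaps are understood to be nonempty. We write $D_n$ for the number of eigenvalues of \eqref{eq:main} in $\G_n$.

For $E\in\G_n$, let $v_\pm$ be real eigenvectors of $M(E)$ belonging to $\lambda_\pm$. A solution of \eqref{eq:main} is square integrable at $-\infty$ exactly when its data at $0$ is a multiple of $v_+$. It is square integrable at $+\infty$ exactly when its data at $1$ is a multiple of $v_-$. Thus eigenvalues are simple, and
\begin{equation}\label{eq:match}
E\in\G_n\text{ is an eigenvalue}\iff N(E)v_+\text{ is parallel to }v_- .
\end{equation}

Fix a scale $\kappa>0$. For a nonzero real solution of $-u''+Vu=Eu$ on $[0,L]$, with $V\in L^1(0,L)$ real, define $\rho>0$ and a continuous \emph{phase} $\theta$ by
\[
u'+i\kappa u=\rho e^{i\theta}.
\]
Then
\begin{equation}\label{eq:prufer}
\theta'=\kappa\cos^2\theta+\kappa^{-1}(E-V)\sin^2\theta .
\end{equation}
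We call $(\theta(L)-\theta(0))/\pi$ the \emph{advance} of $u$ over $[0,L]$. It is the same for all nonzero real multiples of $u$, and it has two further properties.
\begin{itemize}
\item[(P1)] The advance is an integer exactly when the data at $0$ and $L$ are parallel. It then equals the number of zeros of $u$ in $[0,L)$, because these are the points where $\theta\in\pi\mathbb Z$, and $\theta$ crosses each such value upward.
\item[(P2)] The floor and ceiling of the advance do not depend on $\kappa$. Indeed, the advance is continuous in $\kappa$, and by (P1) it is an integer either for all $\kappa$ or for none.
\end{itemize}

\subsection{Preliminary lemmas}

A dot denotes $\partial/\partial E$ with $\kappa$ held fixed.

\begin{lemma}\label{lem:dot}
If the data of $u$ at $0$ is a $C^1$ function of $E$, then
\[
\rho(L)^2\,\dot\theta(L)-\rho(0)^2\,\dot\theta(0)=\kappa\int_0^Lu^2\,dx>0 .
\]
\end{lemma}

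\begin{proof}
The definition of $\theta$ gives $\rho^2\dot\theta=\kappa(u'\dot u-u\dot u')$. Since $\dot u''=(V-E)\dot u-u$, we have $(u'\dot u-u\dot u')'=u^2$. Integrate over $[0,L]$.
\end{proof}

On a gap $\G_n$ the eigenvalues of $M(E)$ are simple, so we may choose $v_\pm$ and their phases $\phi_\pm(E)$ smoothly in $E$. The two vectors are never parallel. After adding a multiple of $\pi$ to $\phi_-$, we therefore have
\begin{equation}\label{eq:strip}
0<\phi_+-\phi_-<\pi\qquad\text{on }\G_n .
\end{equation}

\begin{lemma}\label{lem:turn}
On $\G_n$ we have $\dot\phi_+>0>\dot\phi_-$. Both phases extend continuously to the endpoints, where they are phases of the eigendirection of $M$. The difference $\phi_+-\phi_-$ equals $0$ at $E_{2n-1}$ and $\pi$ at $E_{2n}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dot} on $[0,a]$ to the solution of the periodic equation with initial data $v_\pm$. Its advance is an integer depending continuously on $E$, hence constant, so $\dot\theta(a)=\dot\theta(0)=\dot\phi_\pm$. Also $\rho(a)^2=\lambda_\pm^2\rho(0)^2$. Therefore
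\[
(\lambda_\pm^2-1)\,\dot\phi_\pm>0,
\]
which gives the signs. Since $\phi_+$ and $\phi_-$ move in opposite directions and their difference is bounded, both have finite limits at the endpoints. By continuity of $M$, these limits are phases of eigenvectors, so by (F2) they differ by a multiple of $\pi$. As $\phi_+-\phi_-$ is strictly increasing and satisfies \eqref{eq:strip}, its limits must be $0$ and $\pi$.
\end{proof}

\begin{lemma}\label{lem:avg}
Take $\kappa=\sqrt E$. As $E\to\infty$, uniformly over all nonzero real solutions,
\[
\theta(L)-\theta(0)=\kappa L-\frac1{2\kappa}\int_0^LV\,dx+o(\kappa^{-1}).
\]
\end{lemma}

\begin{proof}
Equation \eqref{eq:prufer} becomes
\[
\theta'=\kappa-\frac{V}{2\kappa}+\frac{V\cos2\theta}{2\kappa}.
\]
In particular $|\theta(x)-\theta(0)-\kappa x|\le\|V\|_1/\kappa$, and so
\[
\Bigl|\int_0^LV\cos2\theta\,dx\Bigr|\le\Bigl|\int_0^LVe^{2i\kappa x}\,dx\Bigr|+\frac{2\|V\|_1^2}{\kappa}.
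\]
The right side does not depend on the solution, and it tends to zero by the Riemann--Lebesgue lemma. Integrating $\theta'$ proves the claim.
\end{proof}

\section{Counting the Defect Eigenvalues}

Let $E$ be an endpoint of a gap. Solve $-u''+q_{def}u=Eu$ on $[0,1]$ with an eigenvector of $M(E)$ as initial data, and let $\delta(E)$ be the advance of this solution.

\begin{theorem}\label{thm:count}
For every gap $\G_n$ with $n\ge1$,
\begin{equation}\label{eq:count}
D_n=\lceil\delta(E_{2n})\rceil-\lfloor\delta(E_{2n-1})\rfloor .
\end{equation}
The scale $\kappa$ may be chosen freely, and separately at the two endpoints.
\end{theorem}

\begin{proof}
By (P2) we may use one fixed $\kappa$. For $E\in\overline{\G_n}$, let $\theta(x,E)$ be the phase of the solution of the defect equation with $\theta(0,E)=\phi_+(E)$, and put
\[
f(E)=\frac{\theta(1,E)-\phi_-(E)}{\pi}.
\]
By \eqref{eq:match}, a point $E\in\G_n$ is an eigenvalue exactly when $f(E)$ is an integer.

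Since $\dot\phi_+>0$, Lemma~\ref{lem:dot} gives $\dot\theta(1,E)>0$. Since also $\dot\phi_-<0$, the function $f$ is strictly increasing on $\G_n$. By Lemma~\ref{lem:turn} it is continuous on $\overline{\G_n}$, with
\[
f(E_{2n-1})=\delta(E_{2n-1}),\qquad f(E_{2n})=\delta(E_{2n})+1 .
\]
So $D_n$ is the number of integers strictly between these two values, which is \eqref{eq:count}.
\end{proof}

The bounds of \cite[Theorem 1]{BR} follow, without the assumption made there that the gap lies above $q_{def}$. We do not use them later. The proof describes periodic spectra by extreme values of the advance, as in Binding and Volkmer \cite{BV}.

\begin{corollary}
Let $\mathcal R_{def}=\{E:(\tr N(E))^2\ge4\}$. If $\mathcal R_{def}\cap\G_n$ has $r$ components and $\mathcal R_{def}$ contains $s$ endpoints of $\G_n$, then
\[
r+1-s\le D_n\le r+1 .
\]
\end{corollary}

\begin{proof}
Fix $\kappa$. As the initial phase varies, the advance across the defect fills an interval $[\ell(E),h(E)]$. Its length is less than $1$, because solutions of \eqref{eq:prufer} that start less than $\pi$ apart stay so and keep their order. The functions $\ell$ and $h$ are continuous, and they are strictly increasing by Lemma~\ref{lem:dot}.

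We have $E\in\mathcal R_{def}$ exactly when $N(E)$ has a real eigenvector, that is, by (P1), when $[\ell(E),h(E)]$ contains an integer. Hence the components of $\mathcal R_{def}\cap\G_n$ are the disjoint intervals $\{E\in\G_n:\ell(E)\le m\le h(E)\}$, one for each integer $m$ with $\ell(E_{2n-1})<m<h(E_{2n})$. By \eqref{eq:count},
\[
r+1-D_n=\bigl(\lceil h\rceil-\lceil\delta\rceil\bigr)(E_{2n})
+\bigl(\lfloor\delta\rfloor-\lfloor\ell\rfloor\bigr)(E_{2n-1}).
\]
Since $\ell\le\delta\le h$, each term is $0$ or $1$, and it is $0$ if that endpoint is not in $\mathcal R_{def}$.
\end{proof}

\subsection{Asymptotics for large gap number}

The exceptional set is the one introduced in \cite[Definition 1]{BR}.

\begin{definition}
The set $\F_a$ consists of all real limits of $m_k(n_k-am_k)$ along sequences of integers $m_k,n_k\to+\infty$.
\end{definition}

\begin{theorem}[Bronski--Rapti]\label{thm:main}
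Let $y=a\Delta q/(2\pi^2)$, as in \eqref{eq:y}.
\begin{itemize}
\item If $y\notin\F_a$, then $D_n=1$ for every gap of sufficiently large index.
\item If $y\in\F_a$, there are exceptional indices $n_1<n_2<\cdots$ and integers $m_k\to\infty$ with $m_k(n_k-am_k)\to y$, such that the following holds. For every gap of sufficiently large index, $D_n=1$ if $n$ is not exceptional, and $D_n\in\{0,1,2\}$ if it is.
\end{itemize}
\end{theorem}

\begin{proof}
If there are only finitely many gaps, there is nothing to prove. Otherwise let $n\to\infty$ through the indices of gaps. Let $E$ be either endpoint of $\G_n$, and take $\kappa=\sqrt E$. By (F2) and (P1), the periodic or antiperiodic solution at $E$ has advance $n$ over $[0,a]$. Lemma~\ref{lem:avg}, applied to the period cell and to the defect, gives
\[
\frac{\pi n}{a}=\kappa-\frac1{2\kappa a}\int_0^aq_{per}+o(\kappa^{-1}),
\qquad
\pi\delta(E)=\kappa-\frac1{2\kappa}\int_0^1q_{def}+o(\kappa^{-1}).
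\]
The first equation shows that $\kappa\sim\pi n/a$. Subtracting it from the second, we obtain at both endpoints
\begin{equation}\label{eq:delta}
\delta(E)=\frac na-\frac yn+o\Bigl(\frac1n\Bigr).
\end{equation}
For large $n$ the two values of $\delta$ therefore differ by less than $1$, and \eqref{eq:count} gives $D_n\le2$.

If both values lie strictly between the same two consecutive integers, \eqref{eq:count} gives $D_n=1$. So whenever $D_n\ne1$, some integer $m$ lies in the closed interval between them. Along such indices \eqref{eq:delta} gives $m=n/a-y/n+o(1/n)$, and hence
\[
m(n-am)=\Bigl(\frac na+o(1)\Bigr)\Bigl(\frac{ay}{n}+o\Bigl(\frac1n\Bigr)\Bigr)\longrightarrow y .
\]
Thus infinitely many gaps with $D_n\ne1$ force $y\in\F_a$, which proves the first assertion. For the second, take as exceptional the indices of gaps with $D_n\ne1$, together with the indices of any one sequence witnessing $y\in\F_a$.
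\end{proof}

\begin{remark}
The exceptional indices satisfy $n_k/a-m_k\to0$. For irrational $a$ they therefore have density zero, by Weyl's equidistribution theorem. The arithmetic of the set $\F_a$ is a separate question, studied in \cite{BR}.
\end{remark}

\begin{example}
Both exceptional counts occur. If $a=1$ and $q_{def}=q_{per}$, then $\delta=n$ at both endpoints and $D_n=0$, as it must be for a periodic operator.

If $q_{def}=c$ is constant, the scale $\kappa=\sqrt{E-c}$ gives $\delta(E)=\sqrt{E-c}/\pi$. For a gap with $E_{2n-1}>c$ we get
\[
D_n=1+\#\{m\ge1: c+\pi^2m^2\in\G_n\}.
\]
Now take a simpler version of the Kronig--Penney example of \cite{BR}: let $a=1$ and $c=0$, and let $q_{per}=\pm A\ne0$ on the two halves of the cell. With $p_\pm=\sqrt{E\pm A}$,
\[
\tr M(E)=2\cos\frac{p_++p_-}{2}-\frac{(p_+-p_-)^2}{p_+p_-}\sin\frac{p_+}2\sin\frac{p_-}2 .
\]
At $E=\pi^2m^2$ with $m$ odd and large, the first term is $-2+O(m^{-6})$, and the subtracted term is asymptotic to $A^2/(\pi m)^4$. So $\tr M(E)<-2$, and $E$ lies in a gap. Infinitely many gaps therefore hold exactly two eigenvalues.
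\end{example}

\section{Conclusion}

The number of eigenvalues in a gap is determined by the phases that the two edge solutions gain across the defect. At high energy both phases equal $\pi(n/a-y/n)$ up to $o(1/n)$, and the count can differ from one only when $n/a-y/n$ is that close to an integer. This is the Diophantine condition of Bronski and Rapti. Formula \eqref{eq:count} remains exact in the exceptional gaps. Deciding among $0$, $1$ and $2$ there for a given pair of potentials requires finer information on the remainder in \eqref{eq:delta}, which we have not pursued.

\begin{thebibliography}{99}

\bibitem{BV} P. Binding and H. Volkmer, A Pr\"ufer angle approach to the periodic Sturm--Liouville problem, \emph{Amer. Math. Monthly} 119 (2012).

\bibitem{BR} J. C. Bronski and Z. Rapti, Dislocation defects and Diophantine approximation, arXiv:0904.2582 (2009).

\bibitem{BR2} J. C. Bronski and Z. Rapti, Counting defect modes in periodic eigenvalue problems, \emph{SIAM J. Math. Anal.} 43 (2011).

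\bibitem{BES} B. M. Brown, M. S. P. Eastham and K. M. Schmidt, \emph{Periodic Differential Operators}, Birkh\"auser, 2013.

\bibitem{DH} P. Deift and R. Hempel, On the existence of eigenvalues of the Schr\"odinger operator $H-\lambda W$ in a gap of $\sigma(H)$, \emph{Comm. Math. Phys.} 103 (1986), 461--490.

\bibitem{DPR} T. Dohnal, M. Plum and W. Reichel, Localized modes of the linear periodic Schr\"odinger operator with a nonlocal perturbation, arXiv:0811.4514 (2008).

\bibitem{E} M. S. P. Eastham, \emph{The Spectral Theory of Periodic Differential Equations}, Scottish Academic Press, 1973.

\bibitem{Fe} D. Felbacq, Maslov indices of Cauchy lines in one-dimensional periodic and aperiodic media, arXiv:2611.09419 (2026).

\bibitem{FK} A. Figotin and A. Klein, Midgap defect modes in dielectric and acoustic media, \emph{SIAM J. Appl. Math.} 58 (1998), 1748--1773.

\bibitem{Fi} N. E. Firsova, Riemann surface of quasimomentum and scattering theory for the perturbed Hill operator, \emph{J. Soviet Math.} 11 (1979), 487--497.

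\bibitem{GS} F. Gesztesy and B. Simon, A short proof of Zheludev's theorem, \emph{Trans. Amer. Math. Soc.} 335 (1993), 329--340.

\bibitem{GST} F. Gesztesy, B. Simon and G. Teschl, Zeros of the Wronskian and renormalized oscillation theory, \emph{Amer. J. Math.} 118 (1996), 571--594.

\bibitem{Go} D. Gontier, Edge states in ordinary differential equations for dislocations, arXiv:1908.01377 (2019).

\bibitem{K} E. Korotyaev, Schr\"odinger operator with a junction of two 1-dimensional periodic potentials, \emph{Asymptot. Anal.} 45 (2005), 73--97.

\bibitem{P} H. Pr\"ufer, Neue Herleitung der Sturm-Liouvilleschen Reihenentwicklung stetiger Funktionen, \emph{Math. Ann.} 95 (1926), 499--518.

\bibitem{RB} F. S. Rofe-Beketov, A test for the finiteness of the number of discrete levels introduced into gaps of a continuous spectrum by perturbations of a periodic potential, \emph{Soviet Math. Dokl.} 5 (1964), 689--692.

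\bibitem{W} J. Weidmann, \emph{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Mathematics 1258, Springer, 1987.

\bibitem{Z} V. A. Zheludev, Eigenvalues of the perturbed Schr\"odinger operator with a periodic potential, in \emph{Topics in Mathematical Physics}, vol.~2, Consultants Bureau, 1968, 87--101.

\end{thebibliography}

\end{document}
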